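# The sharp Hurst threshold for SDEs on the plane with integrable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$, where $W$ is a $d$-dimensional fractional Brownian sheet with Hurst indices $H_1,H_2$. For $b\in L^\infty L^1$, strong well-posedness was known when $H_1+H_2<\frac1{2(d+1)}$. We prove strong existence, path-by-path uniqueness and Malliavin differentiability when $\max(H_1,H_2)<\frac1{d+1}$. We also show that even uniqueness in law can fail when $\max(H_1,H_2)>\frac1{d+1}$. Our theorem covers $L^p$ and Morrey drifts. In particular it gives path-by-path uniqueness for the Brownian sheet with bounded measurable drift.

## 1. Results

Let $W$ have $d$ independent centred Gaussian components with covariance $R_{H_1}(s,s')R_{H_2}(t,t')$, where $R_{H_i}$ is the covariance of fractional Brownian motion. Put $H=\max(H_1,H_2)$ and consider
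$$X_z=x+\int_{[0,z]}b(z',X_{z'})\,dz'+W_z,\qquad z=(s,t)\in[0,1]^2.\tag{1}$$
For a fixed path of $W$, a *solution* is any continuous function $X$ with $b(\cdot,X_\cdot)\in L^1$ that satisfies (1). A random solution is *strong* if $X_z$ is measurable for the completion of $\sigma(W_{z'}:z'\le z)$.

For a Borel function $f$ and $\beta\ge0$ set
$$\|f\|_{\mathcal M^\beta}=\sup_{z,\ y,\ 0<r\le1}r^{\beta-d}\int_{|y'-y|\le r}|f(z,y')|\,dy'.$$
After modification on a null set of $z$, which does not affect (1), the space $L^\infty L^p=L^\infty([0,1]^2;L^p(\mathbb R^d))$ embeds in $\mathcal M^{d/p}$ for $1\le p\le\infty$. We write $\|\cdot\|_m$ for the $L^m(\Omega)$ norm.

**Theorem 1.** Let $H\le\frac12$, $H(1+\beta)<1$, $b\in\mathcal M^\beta$ and $x\in\mathbb R^d$.

(a) For almost every path of $W$, equation (1) has exactly one solution $X^x$, and $X^x$ is strong. In particular, pathwise uniqueness and uniqueness in law hold.

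(b) For all $z$ and $2\le m<\infty$, $X^x_z$ belongs to the Malliavin–Sobolev space $\mathbb D^{1,m}$, and $\|X^x_z-X^{x'}_z\|_m\le C_m|x-x'|$.

**Theorem 2.** Let $(H_1,H_2)\in(0,1)^2$, $1\le p<\infty$ and $H(1+d/p)>1$. There is $b\in L^\infty L^p$ for which (1), with $x=0$, has two strong solutions with mutually singular laws.

For $1\le p\le d$, the two theorems decide well-posedness in $L^\infty L^p$ for all $(H_1,H_2)\in(0,1)^2$ with $H\ne p/(p+d)$. We do not treat the equality case, or the range $\frac12<H<p/(p+d)$ that arises for $p>d$. Any square $[0,T]^2$ reduces to $[0,1]^2$ by dilation.

### Previous results

| Setting | Best previous result | This paper |
|---|---|---|
| $b\in L^\infty L^1$ | unique Malliavin differentiable strong solution if $H_1+H_2<\frac1{2(d+1)}$ (Bogso, Menoukeu-Pamen, Proske [7]) | $H<\frac1{d+1}$, which is sharp |
| $b\in L^\infty(L^1\cap L^\infty)$ | the same if $H<\frac1{2(d+1)}$ [7] | $H\le\frac12$, and $b\in L^\infty$ suffices |
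| Brownian sheet | the same for bounded $b$ (Bogso, Dieye, Menoukeu-Pamen, Proske [6]) | $b\in L^\infty L^p$, $d<p\le\infty$ |

In each row we also strengthen uniqueness to path-by-path uniqueness in the sense of Davie [11]. For the Brownian sheet this was proved for componentwise nondecreasing drifts in [4]. The bounded measurable case is stated as open in [5].

Scalar monotone drifts with fractional noise were treated in [12]; see [18] for sums of two sheets. Bechtold, Harang and Rana [3] prove uniqueness of nonlinear Young solutions for time-independent distributional drifts. For $b\in L^1$ their theorems give $H<\frac1{2(d+3)}$. That method, continued in [2], requires more than two derivatives of the averaged drift.

In one parameter, $H(1+d/p)<1$ is the condition for weak existence in [9]. Strong well-posedness is proved in [8] under further restrictions, including $p\ge2Hd$, which come from Girsanov's theorem. We do not use that theorem.

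### Method

We compare an arbitrary, possibly non-adapted, solution with the solutions $X^n$ of smoothed equations. The drift is averaged along $X^n$ rather than along $W$. Then $3/2$ derivatives of the averaged drift suffice, and we obtain them from cancellation in both parameters. The threshold comes from the degeneracy of $W$ on the axes, which we handle by scaling.

Several ingredients are adapted from earlier work. Averaged fields and their dyadic expansions come from [10, 3]. Lemma 3 follows an idea of [9], and Lemma 4 is a single-scale form of shifted stochastic sewing [15, 14]. The treatment of null sets in Lemma 8 follows [11]. Theorem 2 is a Peano-type construction; compare [13].

## 2. Preliminaries

Sections 2–6 use the hypotheses of Theorem 1. Write $\|\cdot\|_{\mathcal M}=\|\cdot\|_{\mathcal M^\beta}$ and fix $L\ge\|b\|_{\mathcal M}$. This norm is translation invariant, so we take $x=0$. It decreases as $\beta$ increases, so we may assume
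$$\kappa:=1-H(1+\beta)\in(0,H].$$
Put $\varepsilon=\kappa/8$, $a=1-H/2$ and $c=H/2$. Note that $a+c=1$ and $1-H\beta=H+\kappa$. Unless indicated otherwise, constants depend only on $d,H_1,H_2,\beta,L$.

A Borel function $f(z,y)$ is *regular* if it is bounded and continuous in $y$. It is *smooth* if it is bounded together with all its $y$-derivatives. For smooth $b$, Picard iteration gives a unique solution, and it is strong. Convolutions and gradients act on $y$. Rectangles $R=I\times J$ have sides parallel to the axes, and $B_M=\{|y|\le M\}$.

**Kernels.** For $N\ge1$ let $\psi_N(y)=N^d(1+N|y|)^{-d-1}$. Then
$$|f|*\psi_N\le CN^\beta\|f\|_{\mathcal M},\quad \||f|*\psi_N\|_{\mathcal M}\le C\|f\|_{\mathcal M},\quad \psi_N(y+v)\le(1+N|v|)^{d+1}\psi_N(y).\tag{2}$$
The first bound follows by covering $\mathbb R^d$ with cubes of side $1/N$.

**Conditioning.** Let $\mathcal F^1_u=\sigma(W_{s,t}:s\le u,\ t\le1)$, and define $\mathcal F^2_u$ symmetrically. For $u<s$, the law of $W_{s,t}$ given $\mathcal F^1_u$ is Gaussian with deterministic covariance $v^2\mathrm{Id}$, where
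$$v\ge c_0(s-u)^{H_1}t^{H_2}\ge c_0((s-u)t)^H.\tag{3}$$
Indeed, the Gaussian space of a component is a tensor product, so $v^2=t^{2H_2}\operatorname{Var}(B^{H_1}_s\mid B^{H_1}_r,\ r\le u)$ for a fractional Brownian motion $B^{H_1}$. The Mandelbrot–Van Ness representation bounds the last variance below. The symmetric statement holds for $\mathcal F^2$.

**Scaling.** For $(s_0,t_0)\in(0,1]^2$ and $\sigma=s_0^{H_1}t_0^{H_2}$ put
$$\tilde X_{s,t}=\sigma^{-1}X_{s_0s,t_0t},\qquad \tilde f(s,t,y)=s_0t_0\sigma^{-1}f(s_0s,t_0t,\sigma y).$$
Then $\tilde X$ solves (1) with drift $\tilde b$ and a noise with the law of $W$. Moreover,
$$\|\tilde f\|_{\mathcal M}\le s_0t_0\sigma^{-1-\beta}\|f\|_{\mathcal M}\le(s_0t_0)^\kappa\|f\|_{\mathcal M}.\tag{4}$$

**Second differences.** Write $\square y=y_{11}-y_{10}-y_{01}+y_{00}$, and let $[\cdot]_\eta$ be the $\eta$-Hölder seminorm, $0<\eta\le1$. The fundamental theorem of calculus gives
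$$|\square\Phi(y)|\le\|\nabla\Phi\|_\infty|\square y|+[\nabla\Phi]_\eta\,|y_{10}-y_{00}|\max_i|y_{i1}-y_{i0}|^\eta,\tag{5}$$
with norms taken on the convex hull of the four points.

## 3. Estimates along solutions with smooth drift

In this section $b$ is smooth with $\|b\|_{\mathcal M}\le L$, and $X=W+\phi$ is the solution. The case $b=0$, $X=W$ is included. Let $\mu(dz)=|b(z,X_z)|dz$, with marginals $\mu_1,\mu_2$.

**Lemma 3.** For regular $f\ge0$, $t\in(0,1]$, an interval $I\subset[0,1]$ and $m\ge1$,
$$\Big\|\int_If(s,t,X_{s,t})\,ds\Big\|_m\le C\|f\|_{\mathcal M}\,t^{\kappa-1}m^{H\beta}|I|^{1-H\beta}.$$
The same holds with $s$ and $t$ exchanged.

*Proof.* Let $u=\min I$ and $E_u=E[\,\cdot\mid\mathcal F^1_u]$. For $s\in I$ put $u_j=s-2^{-j}(s-u)$ and $\xi_j=f(s,t,W_{s,t}+\phi_{u_j,t})$. Then $\xi_j\to f(s,t,X_{s,t})$ boundedly.

A Gaussian density of width $r\le1$ is at most $C\psi_{1/r}$, and its gradient is at most $Cr^{-1}\psi_{1/r}$. So (2) and (3) give $E_u\xi_0\le C\|f\|_{\mathcal M}((s-u)t)^{-H\beta}$ and
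$$|E_{u_{j+1}}(\xi_{j+1}-\xi_j)|\le C\|f\|_{\mathcal M}((s-u_{j+1})t)^{\kappa-1}\mu_1([u_j,u_{j+1}]).$$
The sum of the right-hand sides over $j$ is at most $C\|f\|_{\mathcal M}t^{\kappa-1}\int_u^s(s-r)^{\kappa-1}\mu_1(dr)$. Integrating in $s$, we get
$$E_u\int_If(s,t,X_{s,t})\,ds\le C\|f\|_{\mathcal M}t^{\kappa-1}\big(|I|^{1-H\beta}+|I|^\kappa E_u\mu_1(I)\big).\tag{6}$$
Take $f=|b|$ and integrate in $t$. For $|I|$ below a fixed constant, the last term can be absorbed, which gives $E_u\mu_1(I)\le C|I|^{1-H\beta}$. Subdivision extends this to all $I$. Hence the last term of (6) can be dropped for every $f$.

We may take $m$ to be an integer. Cut $I$ into $m$ equal pieces and set $A=C\|f\|_{\mathcal M}t^{\kappa-1}(|I|/m)^{1-H\beta}$. By (6) and Khasminskii's lemma, the integral $S'$ over one piece satisfies $E[e^{S'/2A}\mid\text{past}]\le2$. The full integral $S$ therefore satisfies $Ee^{S/2A}\le2^m$, whence $\|S\|_m\le4Am$. ∎

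**Lemma 4.** Let $\xi$ be bounded and progressively measurable for $(\mathcal G_t)$. Suppose $|E[\xi_t\mid\mathcal G_{t-h}]|\le\eta$ for $t$ in an interval $J$. Then for $m\ge2$,
$$\Big\|\int_J\xi\Big\|_m\le C\sqrt{m(h\wedge|J|)|J|}\,\sup_{t\in J}\|\xi_t\|_m+\eta|J|,\tag{7}$$
$$\Big\|\int_J\xi\Big\|_m\le C_m\Big\|\Big(h\int_J\xi^2\Big)^{1/2}\Big\|_m+C_m\eta|J|.\tag{8}$$

*Proof.* Cut $J$ into consecutive intervals $J_j$ of length $h$, the last possibly shorter. From $\int_{J_j}\xi$ subtract its conditional expectation given $\mathcal G_{\min J_j-h}$, which has modulus at most $\eta|J_j|$. The remainders $d_j$ are martingale differences along even $j$ and along odd $j$. For (7), use the inequality $\|\sum d_j\|_m^2\le(m-1)\sum\|d_j\|_m^2$ for martingale differences [17]. For (8), use Burkholder's inequality and Cauchy–Schwarz. ∎

Fix a Schwartz function $\chi$ whose Fourier transform equals $1$ on $B_1$ and vanishes outside $B_2$. Let $\chi_N=N^d\chi(N\cdot)$. Put $f_1=f*\chi$ and $f_N=f*(\chi_N-\chi_{N/2})$ for $N=2,4,\dots$. For regular $f$, the series $\sum_Nf_N$ converges to $f$ pointwise and boundedly. Set
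$$h=h_N=(N^{-1}\log 2N)^{1/H},\qquad Q=[\tfrac12,1]^2.$$
The symbol $\lessapprox$ means $\le$ up to a factor $C(\log2N)^C$ independent of $m$. Thus $N\lessapprox h^{-H}$ and $h\lessapprox N^{-2}$.

**Proposition 5.** Let $f$ be regular with $\|f\|_{\mathcal M}\le1$. Let $F$ be a component of $N^{-l}\nabla^lf_N$, where $0\le l\le3$. For $R=I\times J\subset Q$, $y\in\mathbb R^d$ and $m\ge2$,
$$\Big\|\int_RF(z,X_z+y)\,dz\Big\|_m\lessapprox C_m\,(h\wedge|I|)^{1/2}|I|^{1/2}(h|J|)^{(H+\kappa)/2},\tag{9}$$
$$\Big\|\int_RF(z,X_z+y)\,dz\Big\|_m\lessapprox mN^\beta h|R|^{1/2}.\tag{10}$$
Estimate (9) also holds with $I$ and $J$ exchanged.

*Proof.* By translating $f$ we may take $y=0$. With $g=|f|*\psi_N$, we have $|\nabla^jF|\le CN^jg\le CN^{j+\beta}$ for $j\le2$. This proves both claims for any bounded range of $N$. So assume $N\ge2$ and $h\le\frac14$.

*Step 1: oscillation of $\phi$.* With suprema over $(s,t)\in Q$, put
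$$\Theta=N\sup\mu_1([s-h,s])+N\sup\mu_2([t-h,t])+\big(N\sup\mu([s-h,s]\times[t-h,t])\big)^{1/2}.$$
Let $I',J'\subset[\frac14,1]$ have length at most $h$. Lemma 3, Minkowski's inequality and $H\beta\le1-H$ give
$$\|\mu_1(I')\|_q+\|\mu_2(J')\|_q\le Cq^{1-H}h,\qquad\|\mu(I'\times J')\|_q\le Cq\,h^{1+H}.$$
Here $\mu_1(I')$ is estimated by integrating first in $t$, and $\mu_2(J')$ by integrating first in $s$. Up to a constant, the suprema are maxima over $O(h^{-2})$ grid sets. Taking $q=m+\log(1/h)$, we obtain $\|\Theta\|_m\lessapprox(mh)^{1-H}+(mh)^{1/2}$. Since $H\le\frac12$,
$$\|\Theta\|_m\lessapprox C_mh^{1/2},\qquad\text{and}\qquad\|\Theta\|_{2m}\lessapprox(mh)^{1/2}\ \text{ if }mh\le1.\tag{11}$$

*Step 2: freezing.* For $i,j\in\{0,1\}$ let
$$F^{ij}(s,t)=F(s,t,W_{s,t}+\phi_{s-ih,\,t-jh}).$$
The four spatial arguments lie within $\Theta/N$ of $X_{s,t}$. Put $\bar g(z)=\min\{N^\beta,(1+\Theta)^{d+1}g(z,X_z)\}$. By (2) and (5),
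$$|F^{11}|\le C\bar g,\qquad|F^{10}-F^{11}|+|F^{01}-F^{11}|\le C\Theta\bar g,\qquad|\square F|\le C\Theta^2\bar g.\tag{12}$$

The spectrum of $F(z,\cdot)$ lies in $\{N/2\le|\xi|\le2N\}$. Convolution with a Gaussian of width $v$ therefore multiplies its supremum norm by at most $Ce^{-N^2v^2/C}$ [1, Lemma 2.4]. By (3),
$$|E[F^{1j}(s,t)\mid\mathcal F^1_{s-h}]|+|E[F^{i1}(s,t)\mid\mathcal F^2_{t-h}]|\le CN^\beta e^{-(\log2N)^2/C}\le Ch^2.\tag{13}$$
Write $\int_RF^{00}=\int_I(U_1+U_2)\,ds$, where
$$U_1(s)=\int_JF^{11}dt+\int_J(F^{10}-F^{11})\,dt,\qquad U_2(s)=\int_J(F^{01}-F^{11})\,dt+\int_J\square F\,dt.$$
Since $U_1=\int_JF^{10}dt$, (13) allows us to apply (7) in the variable $s$:
$$\Big\|\int_RF^{00}\Big\|_m\le C\sqrt{m(h\wedge|I|)|I|}\sup_s\|U_1(s)\|_m+|I|\sup_s\|U_2(s)\|_m+Ch^2|R|.\tag{14}$$
Also by (13), Lemma 4 applies in the variable $t$ to the first integral in each of $U_1$ and $U_2$.

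*Step 3: proof of (9).* Let $\Gamma(s)=(\int_J\bar g^2dt)^{1/2}$. Then $\int_J\bar g\,dt\le\Gamma$ and $\Gamma^2\le N^\beta(1+\Theta)^{d+1}\int_Jg(s,t,X_{s,t})dt$. Lemma 3 and (11) give, for every $m$,
$$h^{1/2}\|\Gamma\|_m\lessapprox C_m(h|J|)^{(H+\kappa)/2}.$$
By (8), (11), (12) and Hölder's inequality,
$$\|U_1\|_m\le C_m\|(h^{1/2}+\Theta)\Gamma\|_m+C_mh^2|J|\lessapprox C_m(h|J|)^{(H+\kappa)/2},$$
$$\|U_2\|_m\le C_m\|(h^{1/2}+\Theta)\Theta\Gamma\|_m+C_mh^2|J|\lessapprox C_mh^{1/2}(h|J|)^{(H+\kappa)/2}.$$
Insert these in (14) and use $h|I|\le h\wedge|I|$.

*Step 4: proof of (10).* If $mh\ge1$, use $|F|\le CN^\beta$. Otherwise (7), (11), (12) and $\bar g\le N^\beta$ give
$$\|U_1\|_m\lessapprox N^\beta(mh|J|)^{1/2},\qquad\|U_2\|_m\lessapprox N^\beta mh|J|^{1/2}.$$
Apply (14) again. ∎

For $k\in\mathbb N_0^2$ put $|k|=k_1+k_2$ and
$$z_k=(2^{-k_1},2^{-k_2}),\qquad\sigma_k=2^{-k_1H_1-k_2H_2},\qquad Q_k=[2^{-k_1-1},2^{-k_1}]\times[2^{-k_2-1},2^{-k_2}].$$
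For $R=I\times J\subset Q_k$ let $\hat R=\hat I\times\hat J=2^{k_1}I\times2^{k_2}J\subset Q$, and set
$$w(R)=\min\{|\hat I|^a|\hat J|^c,\ |\hat I|^c|\hat J|^a\},\qquad w'(R)=\min\{|\hat I|^{1/2}|\hat J|^c,\ |\hat I|^c|\hat J|^{1/2}\}.$$
Note that $|R|\le w(R)\le1$.

**Proposition 6.** For regular $f$ let $T(R,y)=\int_Rf(z,X_z+y)\,dz$. There is a random variable $\Lambda=\Lambda(f,X)$ with $E\Lambda\le C\|f\|_{\mathcal M}$ such that the following holds almost surely. For all $M\in\mathbb N$, all $k$ and all $R\subset Q_k$, the function $T(R,\cdot)$ is $C^1$, and on $B_M$
$$\sigma_k^{-1}|T(R,\cdot)|+|\nabla T(R,\cdot)|\le M^2\Lambda\,w(R)|R|^\varepsilon,\qquad\sigma_k^{1/2}[\nabla T(R,\cdot)]_{1/2}\le M^2\Lambda\,w'(R)|R|^\varepsilon.\tag{15}$$

*Proof.* For real $M\ge1$, let $K_k^M(f)$ be the least constant that can replace $M^2\Lambda$ in (15) for this $k$ and $M$. First take $k=0$ and $\|f\|_{\mathcal M}\le1$. Let $T_N$ be the field associated with $f_N$, and let $\rho$ be the right side of (9).

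Use $(h\wedge|I|)^{1/2}\le h^\tau|I|^{1/2-\tau}$, first with $\tau=\frac H2-\frac\kappa4$ and then with $\tau=\frac12-\frac\kappa4$. This gives
$$N\rho\lessapprox C_mh^{\kappa/4}|I|^a|J|^c|R|^{2\varepsilon},\qquad N^{3/2}\rho\lessapprox C_mh^{1/2-H+\kappa/4}|I|^{1/2}|J|^c|R|^{2\varepsilon}.$$
Both powers of $h$ are $\lessapprox N^{-\kappa/2}$.

Fix $m\ge2d/\varepsilon$. Sobolev embedding on cubes of side $1/N$ gives
$$\big\|\sup_{B_M}|\nabla^lT_N(R,\cdot)|\big\|_m\lessapprox(MN)^\varepsilon N^l\rho,\qquad l\le2.$$
Also $[\nabla T_N]_{1/2}^2\le2\|\nabla T_N\|_\infty\|\nabla^2T_N\|_\infty$.

Taking the maximum over the $2^{i+j}$ dyadic subrectangles of $Q$ of level $(i,j)$ costs a factor $2^{(i+j)/m}$. The spare factor $|R|^\varepsilon$ makes the result summable in $i,j$. Every interval is, up to a null set, a union of dyadic intervals with at most two of each length. So the bounds extend by additivity to all rectangles. The same argument applies with $I$ and $J$ exchanged.

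Thus $EK_0^M(f_N)\lessapprox M^\varepsilon N^{\varepsilon-\kappa/2}$. Summing over $N$ and using homogeneity gives $EK_0^M(f)\le CM^\varepsilon\|f\|_{\mathcal M}$.

Under the scaling at $z_k$ we have $T(R,y)=\sigma_k\tilde T(\hat R,y/\sigma_k)$. By (4),
$$EK_k^M(f)\le C2^{\varepsilon|k|}(M/\sigma_k)^\varepsilon2^{-\kappa|k|}\|f\|_{\mathcal M}.$$
Take $\Lambda=\sum_{M\in\mathbb N}\sum_kM^{-2}K_k^M(f)$. ∎

## 4. Deterministic perturbation estimates

**Dyadic expansion.** Let $T(R,y)=\int_R\theta(z,y)dz$, where $\theta$ is Borel, locally bounded and continuous in $y$. Let $Z$ be continuous. Cut $R=I\times J$ into $2^i\times2^j$ equal cells $R'$, with lower left corners $z(R')$, and put
$$S_{ij}=\sum_{R'}T(R',Z_{z(R')}),\qquad\Delta_{ij}=S_{ij}-S_{i-1,j}-S_{i,j-1}+S_{i-1,j-1}.$$
Terms with an index $-1$ are zero. By dominated convergence,
$$S_{nn}=\sum_{i,j\le n}\Delta_{ij}\longrightarrow\int_R\theta(z,Z_z)\,dz.\tag{16}$$
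Let $I',I''$ run over the left and right halves of the intervals of level $i-1$, and define $J',J''$ likewise at level $j-1$. For $i,j\ge1$:

- $\Delta_{i0}$ is the sum of the increments of $s\mapsto T(I''\times J,Z_{s,\min J})$ over $I'$, and $\Delta_{0j}$ is symmetric;
- $\Delta_{ij}$ is the sum of the rectangular increments of $z\mapsto T(I''\times J'',Z_z)$ over $I'\times J'$.

Let $\mathcal V$ be the space of functions $Z_z=\int_{[0,z]}\zeta$ with $\zeta\in L^1$. For such $Z$ write
$$Z(R)=\int_R\zeta,\qquad V_k(Z)=\int_{[0,z_k]}|\zeta|,\qquad\|Z\|_*=\sum_k\sup_{R\subset Q_k}\frac{|Z(R)|}{w(R)}.$$
Summing over the boxes $Q_k$ shows that $\|Z\|_\infty\le\|Z\|_*$. It also shows that, inside any box, an increment of $Z$ in one variable over an interval $I$ is at most $\|Z\|_*|\hat I|^a$.

**Lemma 7.** Fix a regular $f$ and a path $X$ for which (15) holds. Let $Z\in\mathcal V$ with $V_0(Z)\le M$, and put $K=M^2\Lambda$. For $R\subset Q_k$ let $\mathcal E(R)=\int_R[f(z,X_z+Z_z)-f(z,X_z)]dz$. Then
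$$|\mathcal E(R)|\le CK\,V_k(Z)\,w(R)|R|^\varepsilon,\tag{17}$$
$$|\mathcal E(R)|\le CK\big(1+\sqrt{V_k(Z)/\sigma_k}\big)\|Z\|_*\,w(R)|R|^\varepsilon.\tag{18}$$
Moreover, for $\theta(z,y)=f(z,X_z+y)$, the error in (16) is at most $CKM|R|^\varepsilon2^{-\varepsilon n}$.

*Proof.* By symmetry assume $w:=w(R)=|\hat I|^a|\hat J|^c$. Put $r_1=2^{-i}|\hat I|$, $r_2=2^{-j}|\hat J|$ and $K_{ij}=K|R|^\varepsilon2^{-\varepsilon(i+j)}$. For cells of level $(i,j)$, (15) gives
$$|\nabla T|\le K_{ij}\min(r_1^ar_2^c,\ r_1^cr_2^a),\qquad[\nabla T]_{1/2}\le K_{ij}\sigma_k^{-1/2}r_1^cr_2^{1/2}.$$
Let $\nu_1,\nu_2$ be the marginals of $|\zeta|dz$ on $[0,z_k]$. Both have mass $V=V_k(Z)$. Replace $\Delta_{00}$ by $\Delta_{00}-T(R,0)$, so that the expansion sums to $\mathcal E(R)$.

If $i=0$ or $j=0$, the Lipschitz bound gives $|\Delta_{ij}|\le K_{ij}wV$. If $i,j\ge1$, then
$$|\Delta_{ij}|\le2K_{ij}r_1^ar_2^c\sum_{I',J'}\min(\nu_1(I'),\nu_2(J'))\le2K_{ij}r_1^ar_2^c\sum_{I',J'}\nu_1(I')^c\nu_2(J')^a\le2K_{ij}wV.$$
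The last step is Hölder's inequality, which bounds the sum by $2^{ia+jc}V$. This proves (17) and the error bound.

For (18), we have $|\Delta_{00}|\le K_{00}w\|Z\|_*$ and
$$|\Delta_{i0}|\le K_{i0}2^ir_1^{2a}|\hat J|^c\|Z\|_*\le K_{i0}w\|Z\|_*,\qquad|\Delta_{0j}|\le K_{0j}2^j|\hat I|^ar_2\|Z\|_*\le K_{0j}w\|Z\|_*.$$
For $i,j\ge1$, use (5) with $\eta=\frac12$ and $|Z(I'\times J')|\le\|Z\|_*r_1^cr_2^a$. This gives
$$|\Delta_{ij}|\le K_{ij}\|Z\|_*\Big(2^{i+j}r_1r_2+\sigma_k^{-1/2}2^ir_1r_2^{1/2}\sum_{J'}\nu_2(J')^{1/2}\Big)\le K_{ij}\|Z\|_*|\hat I||\hat J|^{1/2}\big(1+\sqrt{V/\sigma_k}\big).$$
Since $|\hat I||\hat J|^{1/2}\le w$, summation gives (18). ∎

## 5. Proof of Theorem 1(a)

Now let $b\in\mathcal M^\beta$ be arbitrary. For Borel $g\ge0$ define
$$\mathcal S_M(g)=\sup\Big\{\int_{[0,1]^2}g(z,W_z+Z_z)\,dz:\ Z\in\mathcal V,\ V_0(Z)\le M\Big\}.$$
For regular $g$ this is measurable, because a countable uniformly dense set of $Z$ suffices.

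**Lemma 8.** There are smooth $b^n$ with $\|b^n\|_{\mathcal M}\le L$ such that, almost surely, $\mathcal S_M(|b-b^n|)\to0$ for every $M$.

*Proof.* We first prove a claim. *If $g_n\ge0$ are regular, bounded in $\mathcal M^\beta$ and tend to $0$ in $L^1_{\rm loc}([0,1]^2\times\mathbb R^d)$, then $\mathcal S_M(g_n)\to0$ in probability.*

Let $T_n$ and $\Lambda_n$ be given by Proposition 6 for $(g_n,W)$. By positivity and the error bound in Lemma 7, for every $l$,
$$\mathcal S_M(g_n)\le CM^3\Lambda_n2^{-\varepsilon l}+4^l\sum_k\sup_{B_M}T_n(Q_k,\cdot).$$
On $B_M$, the function $T_n(Q_k,\cdot)$ and its gradient are bounded by $M^2\Lambda_n|Q_k|^\varepsilon$. Its integral over $B_M$ tends to zero by Fubini's theorem. So the sum over $k$ tends to zero along any subsequence on which $\Lambda_n$ is bounded. Hence $\mathcal S_M(g_n)1_{\Lambda_n\le r}\to0$ almost surely for each $r$. Since $\sup_nE\Lambda_n<\infty$, the claim follows.

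Let $b^n$ be the convolution of $b1_{|b|\le n}$ with a nonnegative mollifier of radius $1/n$. Then $\|b^n\|_{\mathcal M}\le L$ and $b^n\to b$ in $L^1_{\rm loc}$. After passing to a subsequence, $b^n\to b$ outside a Borel null set $\mathcal N$.

Choose open sets $O_n\supset\mathcal N$ with $|O_n|\to0$, and continuous functions $0\le g_{n,j}\uparrow1_{O_n}$. The claim, applied to arbitrary sequences $j=j(n)$, gives for every $\eta>0$
$$\sup_j\mathbb P(\mathcal S_M(g_{n,j})>\eta)\to0,\qquad\sup_{j\ge n}\mathbb P(\mathcal S_M(|b^j-b^n|)>\eta)\to0.$$
Since $\mathcal S_M(1_{\mathcal N})\le\lim_j\mathcal S_M(g_{n,j})$, the first limit shows that $\mathcal S_M(1_{\mathcal N})=0$ almost surely. Fatou's lemma then gives
$$\mathcal S_M(|b-b^n|)\le\liminf_j\mathcal S_M(|b^j-b^n|)\quad\text{a.s.}$$
By the second limit, the right side tends to zero in probability. Take a diagonal subsequence. ∎

Let $X^n=W+\phi^n$ solve (1) with drift $b^n$, and now put
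$$\Lambda_n=\Lambda(|b^n|,W)+\Lambda(b^n,X^n)+V_0(\phi^n).$$
By Lemma 3 and Proposition 6, $\sup_nE\Lambda_n<\infty$. Hence $\liminf\Lambda_n<\infty$ almost surely.

Fix a path for which this holds, together with the conclusion of Lemma 8 and all the associated bounds (15). Restrict to any subsequence with $\Lambda_n\le r$. In Steps 1–3, constants may depend on $r$ and on the solution $Y$ under consideration, but not on $n$. We omit the argument $z$ of the drifts.

*Step 1: a priori bounds.* Let $Y$ be any solution of (1). Put $\mu=|b(Y)|dz$ and $v_k=V_k(Y-W)=\mu([0,z_k])<\infty$. By (15) and (17) for $(|b^n|,W)$,
$$\int_R|b^n(Y)|\le C(\sigma_k+v_k)w(R)|R|^\varepsilon,\qquad R\subset Q_k.$$
By Lemma 8, the same bound holds for $\mu(R)$. Summing over the boxes contained in $[0,z_k]$ gives $v_k\le C2^{-\varepsilon|k|}(\sigma_k+v_k)$. So $v_k\le\sigma_k$ for large $|k|$, while $v_k\le v_0$ for the finitely many other $k$. Therefore
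$$V_k(Y-W)\le C\sigma_k,\qquad\int_R\big(|b(Y)|+|b^n(Y)|\big)\le Cw(R)|R|^\varepsilon.\tag{19}$$
The same argument proves (19) with $(Y,b)$ replaced by $(X^n,b^n)$, uniformly in $n$.

We shall also use that, for a horizontal or vertical strip $\Sigma$ of width $\delta$,
$$\sum_k|Q_k\cap\Sigma|^\varepsilon\le\delta^{\varepsilon/2}\sum_k|Q_k|^{\varepsilon/2}\le C\delta^{\varepsilon/2}.\tag{20}$$

*Step 2: existence.* By (19) and (20), the $\phi^n$ are equicontinuous. Along a further subsequence, $X^n$ converges uniformly to some $\bar X$. For $M\ge r$ put $\delta_n=\mathcal S_M(|b-b^n|)$. Then
$$\|b^n(X^n)-b^j(X^n)\|_{L^1}\le\delta_n+\delta_j.$$
For fixed $j$, $b^j(X^n)\to b^j(\bar X)$ uniformly. Hence $b^n(X^n)$ converges in $L^1$ to some $\zeta$, and $\|\zeta-b^j(\bar X)\|_{L^1}\le\delta_j$.

It follows that $\bar X-W=\int_{[0,\cdot]}\zeta$ lies in $\mathcal V$, with $V_0(\bar X-W)\le M$. Lemma 8 now gives $b^j(\bar X)\to b(\bar X)$ in $L^1$. So $\zeta=b(\bar X)$, and $\bar X$ is a solution.

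*Step 3: uniqueness.* Return to the whole subsequence with $\Lambda_n\le r$. Let $Y$ be any solution and put $Z=Y-X^n$. By (19), $\|Z\|_*<\infty$ and $V_k(Z)\le C\sigma_k$. Moreover,
$$Z(R)=A_n(R)+\int_R[b^n(X^n+Z)-b^n(X^n)],\qquad A_n=\int_{[0,\cdot]}(b-b^n)(Y).$$
Define $\delta_n$ as above with $M\ge V_0(Y-W)$. By (19) and $w(R)\ge|R|$,
$$\frac{|A_n(R)|}{w(R)}\le\min\Big(\frac{\delta_n}{|R|},\ C|R|^\varepsilon\Big)\le C\delta_n^{\varepsilon/4}|R|^{\varepsilon/2}.$$
Hence $\|A_n\|_*\to0$.

Let $Z^\tau_{s,t}=Z_{s\wedge\tau,t}$. Stopping increases neither $V_k$ nor $\|\cdot\|_*$. For $\tau<\tau'$, we have $Z=Z^{\tau'}$ on the strip $\Sigma=[\tau,\tau']\times[0,1]$, and $(Z^{\tau'}-Z^\tau)(R)=Z(R\cap\Sigma)$. Apply (18) to $(b^n,X^n)$ with the perturbation $Z^{\tau'}$, and use (20). We get
$$\|Z^{\tau'}\|_*\le\|Z^\tau\|_*+\|A_n\|_*+C(\tau'-\tau)^{\varepsilon/2}\|Z^{\tau'}\|_*.$$
Choose a step size, independent of $n$, for which the last coefficient is at most $\frac12$. Iterating from $Z^0=0$ gives
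$$\|Y-X^n\|_\infty\le C\|A_n\|_*\to0.$$
Every solution is thus the limit of the same subsequence. So there is exactly one solution $X$.

*Step 4: adaptedness.* The solution $X$ is the limit along the measurable subsequence $\{n:\Lambda_n\le1+\liminf_j\Lambda_j\}$, so it is measurable. Step 3 shows that $1_{\Lambda_n\le r}\|X^n-X\|_\infty\to0$ almost surely for every $r$. Hence $X^n\to X$ in probability. Each $X^n$ is strong, and therefore so is $X$. ∎

## 6. Proof of Theorem 1(b)

Put $\gamma=\frac12+\varepsilon$. The point of the next lemma is that the exponent $1/(2\gamma)$ is less than one.

**Lemma 9.** Let $A$ be a bounded measurable matrix function on $[0,1]^2$ with $|\int_RA|\le K|R|^\gamma$ for all rectangles. Let $G$ solve $G_z=\mathrm{Id}+\int_{[z,(1,1)]}GA$. Then
$$\Big|\int_RGA\Big|\le C\exp(CK^{1/(2\gamma)})|R|^\gamma.$$

*Proof.* Reflect the square so that the integral runs over $[0,z]$. Divide it into $n^2$ equal squares and rescale each to unit size. This replaces $K$ by $K'=Kn^{-2\gamma}$.

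On one rescaled square, let $P'=\sup_R|\int_RGA|/|R|^\gamma$. This controls the rectangular increments of $G$. Let $P$ be the sum of $P'$, $\|G\|_\infty$ and the $\gamma$-Hölder seminorms of $G$ in each variable. These quantities are finite because $A$ is bounded.

In the expansion (16) with $\theta(z,y)=yA(z)$ and $Z=G$, we have
$$|\Delta_{ij}|\le K'P\,2^{-(2\gamma-1)(i+j)}|R|^\gamma.$$
So $P'\le CK'P$. Also $P\le C(P_0+P')$, where $P_0$ is the larger of the $C^\gamma$ norms of $G$ on the left and bottom edges.

For a suitable $n\le C(1+K^{1/(2\gamma)})$, absorption gives $P\le CP_0$ on every square. Each of these two edges either lies on an axis, where $G=\mathrm{Id}$, or belongs to a square on the preceding antidiagonal. By induction, $P\le C^{2n}$ on all squares. Summing over the squares gives $|\int_RGA|\le n^{2+2\gamma}C^{2n}|R|^\gamma$. ∎

We now prove bounds that are uniform over smooth $b$ with $\|b\|_{\mathcal M}\le L$. On the axes $X_z=x$. By the scaling (4), it therefore suffices to treat $z=(1,1)$.

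*The linearised coefficient.* Let $A^0(z)=\nabla b(z,X_z)$. For $R\subset Q$, estimate (10) and the trivial bound give
$$\Big\|\int_R\nabla b_N(z,X_z)dz\Big\|_m\lessapprox\|b\|_{\mathcal M}N^{1+\beta}(mh|R|^{1/2})^{1-\kappa/2}|R|^{\kappa/2}\lessapprox\|b\|_{\mathcal M}\,m\,h^{\kappa/2}|R|^{\gamma+\varepsilon}.$$
Sum over $N$, take the supremum over rectangles as in Proposition 6, and rescale. For $m\ge2/\varepsilon$, this shows that
$$K_k:=\sup_{R\subset Q_k}\frac{|\int_RA^0|}{|\hat R|^\gamma}\qquad\text{satisfies}\qquad\|K_k\|_m\le Cm2^{-\kappa|k|}.$$
Thus $K=\sum_k2^{\varepsilon|k|}K_k$ satisfies $\|K\|_m\le Cm$, and so $Ee^{K/C}\le C$.

Let $\vartheta(s,t)=(s^{1/\varepsilon},t^{1/\varepsilon})$ and $A=(A^0\circ\vartheta)\det\vartheta'$. This function is bounded. For $R\subset Q_k$ we have $|\hat R|\le\varepsilon^{-2}2^{\varepsilon|k|}|\vartheta^{-1}R|$. Summing over boxes gives $|\int_RA|\le CK|R|^\gamma$ for every rectangle $R\subset[0,1]^2$. Lemma 9 then gives
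$$\Big|\int_RGA\Big|\le\Xi|R|^\gamma,\qquad\text{with }\|\Xi\|_m\le C_m\text{ for all }m.\tag{21}$$

*The derivative.* For smooth $b$, $X_{1,1}$ is a $C^1$ function of the continuous forcing $x+W$, with bounded derivative. So it lies in every $\mathbb D^{1,m}$. Its derivative in a direction $e\in C([0,1]^2;\mathbb R^d)$ is $U_{1,1}$, where $U=e+\int_{[0,\cdot]}A^0U$. Comparing the Neumann series of $U$ and $G$ shows that
$$U_{1,1}=\ell(e):=e_{1,1}+\int_{[0,1]^2}GA\,(e\circ\vartheta).$$
Taking $e$ constant gives $|\nabla_xX_{1,1}|\le C(1+\Xi)$. The Malliavin derivative satisfies $\|DX_{1,1}\|^2=E'|\ell(W')|^2$, where $E'$ integrates only over an independent copy $W'$ of $W$.

To estimate this, consider the covariance matrix of the increments of $B^{H_i}$ over any partition of $[0,1]$. Its diagonal entries are at most $1$. Its off-diagonal entries are nonpositive, because $H_i\le\frac12$. Its row sums $E[(B^{H_i}_t-B^{H_i}_s)B^{H_i}_1]$ are nonnegative. So its operator norm is at most $2$. By tensorisation, the covariance of the rectangular increments of $W'$ over any grid has norm at most $4$.

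Apply (16) on $[0,1]^2$ with $\theta(z,y)=G_zA(z)y$ and $Z=W'\circ\vartheta$. The terms with $i=0$ or $j=0$ vanish. By (21), the others satisfy
$$(E'|\Delta_{ij}|^2)^{1/2}\le C\,\Xi\,2^{(i+j)(1/2-\gamma)}.$$
This is summable, so $\|DX_{1,1}\|\le C(1+\Xi)$.

*Passing to the limit.* We have shown that $DX^n_z$ and $\nabla_xX^n_z$ have all moments bounded, uniformly in $n$, $z$ and $x$. By Lemma 3 and Step 4 of Section 5, $X^n_z\to X_z$ in every $L^m$. An $L^m$ limit of a sequence bounded in $\mathbb D^{1,m}$ belongs to $\mathbb D^{1,m}$ [16, Lemma 1.5.3]. This proves the first assertion.

Finally, $\|X^{n,x}_z-X^{n,x'}_z\|_m\le C_m|x-x'|$. Pass to the limit along a subsequence for which Lemma 8 holds for both starting points. ∎

## 7. Proof of Theorem 2

By symmetry assume $H=H_2$. Put $\alpha=(1+d/p)^{-1}<H_2$, and choose $\delta>0$ with $\alpha+2\delta<H_2$. The supremum of $|W|$ over $[0,1]\times[0,2^{-j}]$ has expectation $C2^{-jH_2}$. Hence, almost surely,
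$$\sup_s|W_{s,t}|\le C(\omega)t^{\alpha+2\delta}\quad\text{for all }t.$$
Let
$$\mathcal D=\{(s,t):0<t^\delta\le s\le1\},\qquad q(s,t)=1_{\mathcal D}(s,t)\,t^{\alpha-1},\qquad\Phi_z=\int_{[0,z]}q.$$
On $\mathcal D$ we have
$$\frac{\Phi_{s,t}}{st^\alpha}=\frac1\alpha-\frac{t^\delta}{(\alpha+\delta)s}\in\mathcal I:=\Big[\frac1\alpha-\frac1{\alpha+\delta},\ \frac1\alpha\Big],\qquad\frac{|W_{s,t}|}{st^\alpha}\le C(\omega)t^\delta.\tag{22}$$

Choose $g\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ equal to $e_1$ near the segment $\mathcal Ie_1$ and to $-e_1$ near $-\mathcal Ie_1$. Define
$$b(s,t,y)=q(s,t)\,g\big(y/(st^\alpha)\big)\quad\text{on }\mathcal D,$$
and $b=0$ elsewhere. Since $\alpha-1+\alpha d/p=0$, we have $\|b(s,t,\cdot)\|_{L^p}\le\|g\|_{L^p}$. By (22), there is $t_0(\omega)>0$ such that
$$b(z,W_z\pm\Phi_ze_1)=\pm q(z)e_1\qquad\text{whenever }t\le t_0.$$

Let $b^{\pm,n}$ equal $\pm qe_1$ on $\{t<1/n\}$ and $b$ on $\{t\ge1/n\}$. This drift is Lipschitz in $y$ uniformly in $z$, and it is dominated by the integrable function $Cq$. So it has a unique solution $X^{\pm,n}$, which is strong and equals $W\pm\Phi e_1$ for $t\le1/n$.

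Once $1/n\le t_0(\omega)$, the function $X^{\pm,n}$ solves (1). It also solves the equation with drift $b^{\pm,n'}$ for every $n'\ge n$. The sequence is therefore eventually constant, and its limit $X^\pm$ is a strong solution of (1).

By (22), almost surely $X^+_{1,t}\cdot e_1>0$ and $X^-_{1,t}\cdot e_1<0$ for all small $t>0$. The two laws are therefore mutually singular. ∎
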